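# The degeneration of the Losev–Manin space by linear algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zahariuc proved that the Losev–Manin space $\overline L_n$ degenerates over $\mathbb Z[t]$, together with its torus action, to a moduli space $\overline P_n$ of rational curves with a vector field. We give a short proof of the full statement, including the existence of $\overline P_n$. The total space parametrizes compatible lines in explicit free modules, and the group acts on these modules linearly.

## 1. Introduction

### 1.1. The theorem

All schemes are noetherian. A *curve* $C\to S$ is a proper flat morphism whose geometric fibres are connected nodal curves of arithmetic genus $0$. A section is *smooth* if it lies in the smooth locus. A *vector field* is a homomorphism $\phi:\omega_{C/S}\to\mathcal O_C$. We apply it to differentials through the natural map $\Omega_{C/S}\to\omega_{C/S}$.

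The Losev–Manin space $\overline L_n$ [LM, H] is the fine moduli space over $\mathbb Z$ of curves with smooth sections $p_0,p_\infty,x_1,\dots,x_n$ of the following kind. Every geometric fibre is a chain with $p_0\ne p_\infty$ at opposite ends, no $x_i$ equals $p_0$ or $p_\infty$, and every component carries some $x_i$. The group $\mathbb G_m$ acts on such a chain with weight $1$ on each component.

Following [Z2], let $F$ be the functor of isomorphism classes of curves with smooth sections $p,x_1,\dots,x_n$ and a vector field $\phi$, subject to these conditions. The field factors through $\mathcal O_C(-2p)$ and vanishes nowhere along the $x_i$, and on every geometric fibre:

* **(Z)** No component without $p$ meets exactly two others. A component meeting exactly one other carries some $x_i$, but not $p$.

On each component of such a fibre, $\phi=b\,\partial/\partial z$ in a suitable coordinate, and $\mathbb G_a$ acts by $z\mapsto z+gb$. In both moduli problems, the *canonical action* of $\mathbb G_m^n$ or $\mathbb G_a^n$ replaces each $x_i$ by $g_i\cdot x_i$.

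Let $B=\operatorname{Spec}\mathbb Z[t]$. Let $G=\operatorname{Spec}\mathbb Z[t,g,(1+tg)^{-1}]$ be the $B$-group scheme with law $g*h=g+h+tgh$. It is $\mathbb G_a$ at $t=0$, and $g\mapsto1+tg$ identifies it with $\mathbb G_m$ where $t$ is invertible.

**Theorem** (Zahariuc [Z2, Theorems 1.3 and 1.4]). *For every $n\ge1$ there are a flat projective local complete intersection morphism $X\to B$ with integral geometric fibres, and an action of $G^n$ on $X$ over $B$, with the following properties.*

1. *The fibre $t=0$ represents $F$. So $F$ is represented by a projective, flat, local complete intersection $\mathbb Z$-scheme $\overline P_n$ with integral geometric fibres. On these fibres $G^n$ acts by the canonical action of $\mathbb G_a^n$.*
2. *Over $\mathbb Z[t,t^{-1}]$, the scheme $X$ is isomorphic to $\overline L_n\times\operatorname{Spec}\mathbb Z[t,t^{-1}]$. On its geometric fibres $G^n$ acts by the canonical action of $\mathbb G_m^n$.*

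### 1.2. Earlier work and what is new

This degeneration is stated as the main result of [Z2]; an earlier version is [Z1]. The proof occupies §§3–7 of [Z2]. It builds $X$ by iterating two bubbling operations, transports vector fields by coherent duality, and constructs inverse contractions to obtain representability. It then lifts the group action through each step, using reflexive sheaves, a small resolution and divisor class groups.

I know of no proof other than Zahariuc's. Ilin, Kamnitzer, Li, Przytycki and Rybnikov [IKLPR] give an explicit degeneration of $\overline L_n$ over $\mathbb C$, but its special fibre is a different space, a matroid Schubert variety. Resolutions of $\overline P_n$ are studied in [Z3, R].

What is new here is a closed formula for $X$ and its action (§2), and the resulting proof. Projectivity, the action and triviality away from $t=0$ are immediate from the formula. The rest comes from two observations:

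* The fibres of the map forgetting an index are cut out by equations $z=\lambda z'+c$, one for each edge of a tree (Lemma 1).
* Every curve in the moduli problem has coordinates satisfying such equations (Lemma 4).

We use no stabilization or contraction theorem, and no result of [Z1, Z2]. In particular, we neither need nor reprove the bubbling theorems in arbitrary genus that serve as tools in [Z2].

Several ideas are borrowed. The moduli problem over $B$ in §4 is Zahariuc's, and the principle that the next moduli space is the universal curve is Knudsen's [K]. Taking all linear projections at once is the method of De Concini and Procesi [DP]. Functors of compatible lines appear in the theory of Deligne schemes; see [KT, §5]. Embeddings in products of projective lines are used to describe moduli functors of pointed rational curves in [BB, BH].

### 1.3. Standard facts

Throughout, $R$ is a local ring with residue field $k$, and a bar denotes reduction to $k$.

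* **(F1)** Let $L$ be a line bundle of degree $d$ on a curve over $R$, with nonnegative degree on each component of the geometric closed fibre. Then $L$ is globally generated, and $H^0(L)$ is free of rank $d+1$ and commutes with base change.
* **(F2)** Let $\sigma,p$ be disjoint smooth sections of a curve. Then $H^0(\omega(\sigma))=0$, and $\omega(\sigma+p)$ has a unique section with residue $1$ along $p$. Its residue along $\sigma$ is $-1$.
* **(F3)** Equations on a smooth $R$-scheme that form a regular sequence on the closed fibre define a scheme that is flat along that fibre. A proper flat $R$-scheme whose closed fibre is a curve is a curve. A morphism of proper flat $R$-schemes is an isomorphism if it is one on closed fibres. Curves are local complete intersection (lci) morphisms.

Facts (F1) and (F2) are Riemann–Roch and the residue theorem in genus $0$, with cohomology and base change.

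## 2. The scheme and the action

Let $N=\{1,\dots,n\}$. The letters $I,J$ denote nonempty subsets of $N$. Write elements of $\mathcal O_B^I\oplus\mathcal O_B$ as $(a;b)$, with $a=(a_i)_{i\in I}$, and put
$$
e_I=(1,\dots,1;-t),\qquad V_I=(\mathcal O_B^I\oplus\mathcal O_B)/\mathcal O_Be_I .
$$
The module $V_I$ is free of rank $|I|$. One should think of points $a_i$ on an affine line carrying the field $(b+tz)\,\partial/\partial z$, taken up to translation of $z$. For $J\subseteq I$, forgetting coordinates gives a restriction map $V_I\to V_J$.

A *line* means a subbundle of rank one. For a $B$-scheme $S$, define
$$
\boxed{\,X_N(S)=\{\text{lines }\ell_I\subseteq V_I\otimes\mathcal O_S\text{ for all }I\ :\ \ell_I\text{ maps into }\ell_J\text{ whenever }J\subseteq I\}.\,}
$$
The map $\ell_I\to\ell_J$ is allowed to vanish. The conditions are closed, so $X=X_N$ is a closed subscheme of $\prod_I\mathbb P_B^{|I|-1}$. Hence it is projective over $B$.

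Let $(g_i)\in G^N$ act linearly by
$$
a_i\mapsto a_i+g_i(b+ta_i),\qquad b\mapsto b. \tag{1}
$$
This multiplies $b+ta_i$ by $1+tg_i$, so applying $g$ and then $h$ is the same as applying $g*h$. The action fixes $e_I$ and commutes with restriction. Thus $G^N$ acts on $X$.

## 3. Forgetting an index

Put $I^+=I\sqcup\{0\}$ and $U=X_{N^+}$. Let $\pi:U\to X$ forget the lines indexed by sets containing $0$. Fix a local $\mathbb Z[t]$-algebra $R$ and a point $f=(\ell_I)\in X(R)$. We compute the pullback $U_f$ of $U$ to $R$.

**Equations.** A *frame* of $f$ is a choice of vectors $\zeta_I=(a^I;b^I)$ whose classes generate the $\ell_I$. For $J\subseteq I$, compatibility says that $\zeta_I|_J=\lambda_{IJ}\zeta_J+c_{IJ}e_J$ for unique $\lambda_{IJ},c_{IJ}\in R$. Explicitly,
$$
a^I_j=\lambda_{IJ}a^J_j+c_{IJ}\quad(j\in J),\qquad b^I=\lambda_{IJ}b^J-tc_{IJ}. \tag{2}
$$

Let $W_I\subseteq V_{I^+}\otimes R$ be the preimage of $\ell_I$. It is a subbundle of rank two. Its elements are uniquely of the form $(Y_Ia^I,Z_I;Y_Ib^I)$, with $Z_I$ in position $0$.

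A point of $U_f$ is a choice of lines in the $W_I$ that are compatible under the maps $W_I\to W_J$. The set $\{0\}$ contributes neither a choice nor a condition, since $V_{\{0\}}$ has rank one. By (2), the map $W_I\to W_J$ is $(Z,Y)\mapsto(Z-c_{IJ}Y,\lambda_{IJ}Y)$. So $U_f\subseteq\prod_I\mathbb P^1_R$ is given, in the coordinates $z_I=Z_I/Y_I$, by
$$
z_I=\lambda_{IJ}z_J+c_{IJ}\qquad(J\subseteq I). \tag{3}
$$
Such an equation always stands for its homogeneous form $Z_IY_J=(\lambda_{IJ}Z_J+c_{IJ}Y_J)Y_I$.

The same calculation shows that a change of frame $\zeta_I\mapsto\lambda\zeta_I+ce_I$, with $\lambda$ a unit, replaces $z_I$ by $\lambda z_I+c$.

**The tree of $f$.** We define a rooted tree $T_f$ whose vertices are subsets of $N$. The root is $N$. The children of a vertex $v$ are obtained by partitioning
$$
\{i\in v:\ \bar b^v+t\bar a^v_i=0\}
$$
according to the value of $\bar a_i^v$. Thus a nonempty $J\subseteq v$ lies in a child of $v$ if and only if $\bar\zeta_v|_J\in ke_J$, that is, $\bar\lambda_{vJ}=0$. This has three consequences.

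* Children are proper subsets, because $\lambda_{vv}=1$. So $T_f$ is finite.
* For a child $w$ of $v$, we have $\bar\lambda_{vw}=0$, and $\bar c_{vw}$ is the common value of the $\bar a^v_i$ for $i\in w$. These values are zeros of $\bar b^v+tz$, and are distinct for distinct children.
* Every $I$ lies in a smallest vertex $\hat I$, and $\lambda_{\hat I I}$ is a unit.

**Lemma 1.** *The scheme $U_f$ is a curve over $R$. Its closed fibre has dual tree $T_f$. The map $z_v$ is an isomorphism from the component $D_v$ to $\mathbb P^1_k$, and is constant on every other component. If $w$ is a child of $v$, the point $z_w=\infty$ of $D_w$ is glued to the point $z_v=\bar c_{vw}$ of $D_v$.*

*Proof.* The map $W_{\hat I}\to W_I$ is an isomorphism, so the line in $W_{\hat I}$ determines the line in $W_I$. If $J\subseteq I$, then $\hat J\subseteq\hat I$, and these isomorphisms identify the condition for $(I,J)$ with the condition for $(\hat I,\hat J)$. The latter follows by composition from the conditions along the edges of $T_f$. So $U_f$ is cut out of $\prod_{v\in T_f}\mathbb P^1_R$ by one equation (3) for each edge.

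On the closed fibre, the equation for a child $w$ of $v$ is
$$
(Z_v-\bar c_{vw}Y_v)\,Y_w=0 .
$$
Start with $D_N=\mathbb P^1_k$ and add vertices one at a time, parents first. Suppose the curve $D$ built so far is as described, and add a child $w$ of $v$. On the components other than $D_v$, the value of $z_v$ is $\infty$ or $\bar c_{vw'}$ for an earlier child $w'$. Hence $z_v=\bar c_{vw}$ defines a single reduced smooth point $q$ of $D$. The new equation cuts out $(D\times\{\infty\})\cup(\{q\}\times\mathbb P^1)$ in $D\times\mathbb P^1$. This proves the description of the closed fibre.

In particular, the $|T_f|-1$ equations cut out a scheme of dimension one in $(\mathbb P^1_k)^{|T_f|}$, so they form a regular sequence. By (F3) and properness, $U_f$ is flat over $R$ and is a curve. ∎

Applying Lemma 1 to the local rings of $X$ shows that $\pi$ is a curve.

**Corollary 2.** *The morphism $X\to B$ is flat and lci, with integral geometric fibres. The scheme $X$ is integral and Cohen–Macaulay, and the generic fibre of $\pi$ is smooth.*

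*Proof.* For $n=1$ we have $X=B$. So in general $X\to B$ is a composite of curves, and is flat and lci. Since $B$ is regular, $X$ is Cohen–Macaulay.

Let $B'$ be $B$ or a geometric point of $B$, and suppose by induction that $X_{B'}$ is integral. The vectors $\zeta_I=(0,\dots,0;1)$ define a section of $X_{B'}\to B'$ along which the tree has one vertex. So $U_{B'}\to X_{B'}$ has a smooth fibre. Its generic fibre is therefore smooth and connected, hence integral. By flatness, $U_{B'}$ is integral. ∎

It remains to identify the fibres of $X$ and the actions on them.

## 4. The sections and the vector field

A *stable family* over a $B$-scheme $S$ is a curve $C\to S$ with smooth sections $p,x_1,\dots,x_n$ and a vector field $\phi$ such that:

* **(S1)** $\phi(dy)\equiv-ty\pmod{y^2}$, where $y$ is a local equation of $p$.
* **(S2)** $\phi$ vanishes nowhere along the $x_i$.
* **(S3)** On each geometric fibre, a component carrying no $x_i$ has at least three *special points*, meaning nodes or $p$.

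Condition (S1) implies that $\phi$ vanishes along $p$, and it does not depend on the choice of $y$. In particular, the *markings* $x_i$ are disjoint from $p$.

**Lemma 3.** *The curve $U\to X$ has the structure of a stable family with the following properties, for every $f\in X(R)$ and every frame. The marking $x_i$ meets the closed fibre on $D_v$, where $v$ is the smallest vertex containing $i$. Moreover,*
$$
z_I(p)=\infty,\qquad z_I(x_i)=a_i^I\quad(i\in I),\qquad \phi(dz_I)=b^I+tz_I, \tag{4}
$$
*the last identity holding where $z_I$ is finite.*

*Proof.* **The section $p$.** Take $\ell_{I^+}=\ker(V_{I^+}\to V_I)$, that is, $z_I=\infty$ for all $I$. This section passes through the smooth point $z_N=\infty$ of $D_N$.

**The markings.** Setting $a_0=a_i$ gives split injections $V_{I\cup\{i\}}\to V_{I^+}$ that commute with restriction. Take $\ell_{I^+}$ to be the image of $\ell_{I\cup\{i\}}$. This defines a section $x_i$ with $z_I(x_i)=a_i^I$ for $i\in I$.

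If $v$ is the smallest vertex containing $i$, then
$$
\bar b^v+t\bar a_i^v\ne0. \tag{5}
$$
So $\bar a_i^v$ differs from $\infty$ and from $\bar c_{vw}$ for every child $w$. Hence $x_i$ passes through a point of $D_v$ that is not a node.

**The field.** The factor of $G^{N^+}$ indexed by $0$ acts on $U$ over $X$. By (1), it acts as
$$
z_I\mapsto z_I+g(b^I+tz_I). \tag{6}
$$
Differentiating at $g=0$ gives a section of $\omega_{U/X}^\vee$ on the smooth locus of $\pi$. The nodes form a closed subset of codimension at least two in $U$, because the generic fibre is smooth. Since $U$ is Cohen–Macaulay by Corollary 2, the section extends uniquely to a vector field $\phi$ on $U$.

For a frame chosen locally on $X$, the identity $\phi(dz_I)=b^I+tz_I$ holds on the smooth locus. As $U$ is integral, it holds wherever $z_I$ is finite. It is preserved by pullback and by change of frame. This proves (4).

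**The conditions.** The function $y=1/z_N$ is a local equation of $p$, and $\phi(dy)=-ty-b^Ny^2$. This gives (S1). Condition (S2) follows from (4) and (5). Finally, suppose $D_v$ carries no marking. Then $v$ is the union of its children, so it has at least two. Their nodes and the point $z_v=\infty$ give at least three special points, which proves (S3). ∎

## 5. The family is universal

The idea is to read (4) backwards, as the definition of a frame.

Let $C$ be a stable family over a strictly henselian local ring $R$. Its closed fibre is a tree of components $C_v\cong\mathbb P^1_k$. Root the dual tree at the component containing $p$, and write $w\preceq v$ if $w$ is $v$ or a descendant of $v$.

A *coordinate at $v$* is an $R$-morphism $u:C\to\mathbb P^1_R$ with $u(p)=\infty$ that is an isomorphism on $C_v$ and constant on the other components of the closed fibre. By connectedness, $u=\infty$ on $C_w$ when $w\not\preceq v$. On the branches starting at the different children of $v$, it takes distinct finite values.

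**Lemma 4.**

(a) *Let $u$ and $u'$ be coordinates at $v$ and $w$, with $w\preceq v$. Then $u=\lambda u'+c$ in the sense of (3), for some $\lambda,c\in R$. Here $\lambda$ is a unit if and only if $w=v$.*

(b) *Every vertex has a coordinate. Every coordinate $u$ satisfies $\phi(du)=b+tu$, where $u$ is finite, for a unique $b\in R$.*

*Proof.* (a) Write $u=Z/Y$ and $u'=Z'/Y'$, using sections of $L=u^*\mathcal O(1)$ and $L'=u'^*\mathcal O(1)$. By (F1), $H^0(L\otimes L')$ is free of rank three, and the sections vanishing along $p$ form a direct summand of rank two. This summand contains $ZY'$, $YZ'$ and $YY'$.

The last two are linearly independent on $C_w$, since $Y$ is not identically zero there. By Nakayama's lemma they form a basis of the summand. So $ZY'=\lambda YZ'+cYY'$ for some $\lambda,c\in R$. Restricting to $C_w$ shows that $\bar\lambda\neq0$ exactly when $u$ is nonconstant there, that is, when $w=v$.

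(b) Since $R$ is strictly henselian, there is a smooth section $\sigma$ through $C_v$ disjoint from $p$. By (F1), $H^0(\mathcal O(\sigma))$ has a basis $1,y$ with $y(p)=0$, and $u=1/y$ is a coordinate at $v$.

Let $\eta\in H^0(\omega(\sigma+p))$ be the form in (F2). The form $y\eta$ is regular away from $\sigma$. Along $\sigma$, both $y\eta$ and $dy$ have leading term $-du/u^2$. Therefore
$$
dy-y\eta\in H^0(\omega(\sigma))=0 .
$$
By (S1), $\phi(\eta)$ is regular along $p$, with value $-t$. So it lies in $H^0(\mathcal O(\sigma))$ and equals $-t-by$ for some $b\in R$. Thus $\phi(dy)=-ty-by^2$, which gives $\phi(du)=b+tu$. Evaluation along $\sigma$ shows that $b$ is unique.

By (a), any other coordinate at $v$ is $\lambda u+c$ with $\lambda$ a unit. It satisfies the same identity with $\lambda b-tc$ in place of $b$. ∎

**Proposition 5.** *For every stable family $C$ over $S$, there is exactly one pair $(f,\alpha)$ consisting of a $B$-morphism $f:S\to X$ and an isomorphism of stable families $\alpha:C\to f^*U$.*

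*Proof.* Such pairs form a sheaf on the small étale site of $S$. By finite presentation, its stalks are the sets of pairs over the strict henselizations of $S$. A sheaf whose stalks are singletons has exactly one global section. So we may assume $S=\operatorname{Spec}R$ with $R$ strictly henselian.

**Construction.** For each vertex $v$, let $I_v$ be the set of $i$ such that $x_i$ lies on some $C_w$ with $w\preceq v$. For each $I$, let $v(I)$ be the smallest vertex, for $\preceq$, with $I\subseteq I_{v(I)}$. Choose a coordinate $u_I$ at $v(I)$. It is finite along $x_i$ for $i\in I$. Define $\zeta_I=(a^I;b^I)$ by
$$
a_i^I=u_I(x_i),\qquad \phi(du_I)=b^I+tu_I .
$$

If some $x_i$ with $i\in I$ lies on $C_{v(I)}$, then $\bar b^I+t\bar a_i^I\ne0$ by (S2). Otherwise these markings lie on at least two branches below $v(I)$, so the $\bar a_i^I$ are not all equal. In both cases $\bar\zeta_I\notin ke_I$. Hence $\zeta_I$ spans a line $\ell_I\subseteq V_I\otimes R$.

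If $J\subseteq I$, then $v(J)\preceq v(I)$, and Lemma 4(a) gives $u_I=\lambda_{IJ}u_J+c_{IJ}$. Evaluating this relation along $x_j$, for $j\in J$, gives the first equation of (2). Applying $\phi\circ d$ to it near $x_j$ gives the second. So the $\zeta_I$ are a frame of a point $f\in X(R)$. The $u_I$ satisfy (3), and define a morphism $\alpha:C\to U_f$ with $z_I\circ\alpha=u_I$.

**The map $\alpha$ is an isomorphism.** By (S3), a vertex without a marking has at least two children. Hence every $I_v$ is nonempty, and $v(I_v)=v$.

Take $I=I_v$. If $x_i$ lies on $C_v$, then $\bar b^I+t\bar a_i^I\ne0$. If $w$ is a child of $v$, then $\bar\lambda_{I,I_w}=0$ by Lemma 4(a). So on $I_w$ the value $\bar a_i^I$ is constant and is a zero of $\bar b^I+tz$. Different children give different values. Starting from the root, it follows that the children of $I_v$ in $T_f$ are exactly the sets $I_w$.

Thus $v\mapsto I_v$ identifies the dual tree of $C_k$ with $T_f$. Since $z_{I_v}\circ\alpha=u_{I_v}$, Lemma 1 shows that $\alpha$ maps $C_v$ isomorphically onto $D_{I_v}$. The inverses of these maps agree at the nodes, so $\alpha$ is an isomorphism on closed fibres. By (F3), it is an isomorphism.

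**It preserves the data.** Clearly $\alpha$ preserves $p$. Suppose $x_i$ lies on $C_v$. By (4), the section $\alpha(x_i)$ and the $i$-th marking of $U_f$ have the same value of $z_{I_v}$. They therefore pass through the same point of $D_{I_v}$. As $z_{I_v}$ is étale there, they coincide.

By (4), the two vector fields agree on every $dz_I$. These forms generate $\omega$ outside a closed subset that is finite on the closed fibre, hence finite over $R$. The complement of this subset is schematically dense, since the curve is flat with reduced fibres. So the two fields are equal.

**Uniqueness.** Replacing $u_I$ by $\lambda u_I+c$ replaces $\zeta_I$ by $\lambda\zeta_I+ce_I$, and hence $z_I$ by $\lambda z_I+c$. So $(f,\alpha)$ does not depend on the coordinates chosen.

Let $(f',\alpha')$ be any pair. Choose a frame of $f'$, with associated maps $z'_I$. By Lemma 3, the vertex $v(I)$ of $U_{f'}$ is $\hat I$. By Lemma 1 and the invertibility of $\lambda_{\hat I I}$, the map $z'_I$ is a coordinate at this vertex. So we may run the construction with $u_I=z'_I\circ\alpha'$. By (4), it returns the chosen frame of $f'$ and the map $\alpha'$. Hence $(f',\alpha')=(f,\alpha)$. ∎

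## 6. Proof of the theorem

Section 2 and Corollary 2 give the action and all the stated properties of $X\to B$. By Proposition 5, $X$ is the fine moduli space of stable families.

**The action on geometric points.** Over an algebraically closed field, $G$ acts on a stable curve $C=U_f$ by (6). The point $g_i\cdot x_i$ is a smooth point on the same component as $x_i$, and $\phi$ does not vanish there. So we may compute the frame of $(C,p,(g_i\cdot x_i),\phi)$ using the same coordinates $z_I$. By (4) and (6), it is obtained from the frame of $f$ by (1). Therefore
$$
(g_i)\cdot(C,p,(x_i),\phi)=(C,p,(g_i\cdot x_i),\phi). \tag{7}
$$
The geometric fibres of $X$ and $G^n$ are varieties, so (7) determines the action on each geometric fibre.

**Part 1.** At $t=0$, condition (S1) says that $\phi$ factors through $\mathcal O(-2p)$. We check that (S3) and (Z) are then equivalent, given (S1) and (S2).

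Assume (Z). An unmarked component is not the whole curve, since $n\ge1$. So it meets at least two other components, and at least three unless it contains $p$. This is (S3).

Conversely, assume (S3), so that each geometric fibre is some $U_f$. If $D_v$ carries a marking, then $b^v\neq0$ by (5), so $v$ has no children. Thus marked components have exactly one special point, and unmarked components have at least three. This implies (Z).

So the fibre $t=0$ represents $F$. On $D_v$ the field is $b^v\,\partial/\partial z_v$, and (6) is $z_v\mapsto z_v+gb^v$. Hence (7) is the canonical action of $\mathbb G_a^n$.

**Part 2.** Where $t$ is invertible, the maps
$$
V_I\to\mathcal O^I,\qquad (a;b)\mapsto(b+ta_i)_{i\in I},
$$
are isomorphisms compatible with restriction. They turn (1) into multiplication of the $i$-th coordinate by $1+tg_i$. So over $\mathbb Z[t,t^{-1}]$, the scheme $X$ with its $\mathbb G_m^n$-action is the constant family with fibre $X|_{t=1}$. We identify this fibre with $\overline L_n$.

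Let $t=1$. The polynomial $b^v+z$ has only one zero, so every vertex has at most one child. Thus the geometric fibres of a stable family are chains with $p$ on the first component. By (S3), every component is marked.

The bundle $\omega^\vee(-p)$ has degree $1$ on the last component and degree $0$ on the others. By (4), its section $\phi$ is not identically zero on any component. So the zero scheme of this section is a relative Cartier divisor of degree one, that is, a section $p_0$. On each geometric fibre, $p_0$ is the smooth point $z_v=-b^v$ of the last component, which differs from $p$ and from all $x_i$. With $p_\infty=p$, we obtain a Losev–Manin family. By (S1), $1/\phi$ is a section of $\omega(p_0+p_\infty)$ with residue $-1$ along $p_\infty$.

Conversely, on a Losev–Manin family, (F2) gives a unique section of $\omega(p_0+p_\infty)$ with residue $-1$ along $p_\infty$. It vanishes nowhere, because this bundle is trivial on every geometric fibre. Its inverse is a vector field satisfying (S1)–(S3) with $t=1$.

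These constructions are mutually inverse and commute with base change. So $X|_{t=1}\cong\overline L_n$.

Finally, the function $b^v+z_v$ on $D_v$ has its zero on the side of $p_0$ and its pole on the side of $p_\infty$. The action (6) multiplies it by $1+g$. This is the action of weight $1$, so (7) is the canonical action of $\mathbb G_m^n$. ∎

**Remark.** Since $X$ is integral, it is the closure of the graph of the linear projections from $\mathbb P_B^{n-1}$ given by the maps $V_N\to V_I$. For $n=3$, the nontrivial projections are centred at the three coordinate vectors of $\mathcal O^N$. Their sum in $V_N$ is $(0,0,0;t)$, so the three centres are collinear exactly when $t=0$. This recovers [Z2, Example 1.5].
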